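\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Exp}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bc}{\mathbf c}
\newcommand{\by}{\mathbf y}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\opt}{\mathsf{OPT}}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Tight Hardness of the Non-Commutative Grothendieck Problem\\ Without Parallel Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

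\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bri\"et, Regev, and Saket that approximating the non-commutative Grothendieck problem within a factor $1/2+\eps$ is \NP-hard. The original proof reduces from Smooth Label Cover. Ours reduces directly from 3SAT with an arbitrary constant gap, and uses no parallel repetition theorem, smoothness, expansion, or list decoding. The gap is amplified by a tensor power, and soundness comes down to a fourth-moment inequality for eight numbers. The same argument gives the tight hardness of the Little Grothendieck problem, both non-commutative and commutative.
\end{abstract}

\section{Introduction}

Grothendieck's inequality~\cite{Gro} says that the maximum of a bilinear form over scalars of modulus one grows by at most a constant factor when the scalars are replaced by unit vectors. Grothendieck conjectured an analogue in which unitary matrices take the place of the scalars. Pisier~\cite{Pis78} proved it, and the best constant is~$2$ by work of Haagerup~\cite{Haa} and of Haagerup and Itoh~\cite{HI}. The corresponding computational task is the \emph{non-commutative Grothendieck problem} (NCG): given complex numbers $(T_{ijkl})_{i,j,k,l=1}^d$, estimate
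\[
\opt(T)=\max_{U,W}\Big|\sum_{i,j,k,l=1}^d T_{ijkl}\,U_{ij}\overline{W_{kl}}\Big|\,,
\]
where $U$ and $W$ run over the $d\times d$ unitary matrices.

\paragraph{Algorithms.}
Alon and Naor~\cite{AN} turned the classical inequality into an approximation algorithm based on semidefinite programming. Naor, Regev, and Vidick~\cite{NRV} did so for the non-commutative inequality. They obtained approximation ratio $1/2$ for the NCG, with applications to robust principal component analysis and to Procrustes problems.

\paragraph{Hardness of approximation.}
The first tight hardness results for commutative Grothendieck problems were reductions from Unique Games, due to Khot and Naor~\cite{KN} and to Raghavendra and Steurer~\cite{RS}. Guruswami, Raghavendra, Saket, and Wu~\cite{GRSW} showed that for some geometric problems one can start instead from Khot's Smooth Label Cover~\cite{Kho}. Following their method, Bri\"et, Regev, and Saket~\cite{BRS} proved that improving on the ratio $1/2$ is \NP-hard. Later work on operator norms and related problems builds on the same reduction~\cite{BGGLT,BLT,ENO,Per}.

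\paragraph{Our result.}
We give a simpler proof of their theorem.

\begin{theorem}[\cite{BRS}]\label{thm:big}
For every $\eps>0$, approximating $\opt(T)$ within a factor $1/2+\eps$ is \NP-hard.
\end{theorem}

Beyond linear algebra, the only result the proof assumes is the PCP theorem in its basic form, with an unspecified constant gap.

\paragraph{Little Grothendieck.}
As in~\cite{BRS}, the hard instances are of a special kind. Let $S_1^d$ be the space of complex $d\times d$ matrices, normed by the average of the singular values. The \emph{Little NCG} is the problem of computing the norm of a linear map from a complex Euclidean space to $S_1^d$. The square of this norm is the value of an NCG instance, so Theorem~\ref{thm:big} is a consequence of the next one.

\begin{theorem}[\cite{BRS}]\label{thm:little}
For every $\eps>0$, approximating the Little NCG within a factor $1/\sqrt2+\eps$ is \NP-hard.
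\end{theorem}

The proof also covers the real and Hermitian variants of the Little NCG, as well as the commutative problem, where the target space is $\ell_1^d$.

\begin{theorem}[\cite{BRS}]\label{thm:comm}
For every $\eps>0$, it is \NP-hard to approximate the norm of a linear map $\ell_2^N\to\ell_1^d$ within a factor $\sqrt{2/\pi}+\eps$ over $\R$, and within a factor $\sqrt{\pi/4}+\eps$ over $\C$.
\end{theorem}

\paragraph{Techniques.}
The proof in~\cite{BRS} has two parts. One is a dictatorship test: a linear map into $S_1$, built from anticommuting matrices and random phases, that preserves the length of standard basis vectors and shrinks vectors with small coordinates by about $1/\sqrt2$. We keep this idea and shorten the calculation.

The other part, which is the longer one, is a reduction that supplies vectors to the test. It starts from a version of Smooth Label Cover with bounded preimages and weak expansion, whose hardness rests on the PCP theorem, Raz's parallel repetition theorem~\cite{Raz}, and the constructions of~\cite{Kho,GRSW}. Its analysis sorts the vertices into four classes, extracts two lists of labels at each good vertex, discards edges on which labels collide, and picks a random labeling.

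We replace all of this second part. Encode an assignment to a 3SAT formula by the values of the eight monomials in the variables of each clause. The Fourier transform of these eight values is a standard basis vector, and we retain only its seven coordinates that satisfy the clause. Now take arbitrary numbers in place of the monomials and round them to an assignment. On each violated clause the transform loses an eighth of the fourth moment. The empty monomial belongs to every clause, so all these losses can be charged to that single coordinate. The result is a weighted $\ell_4$ inequality whose weights do not depend on the input and sum to less than one. Such an inequality passes to tensor powers one coordinate at a time, and the total weight then decays exponentially.

The tools in this argument are familiar. The encoding is the Hadamard code on each clause. The multiplicativity of $\ell_p\to\ell_p$ norms is classical (see~\cite{Bec}), and tensor powers were used to amplify the hardness of operator norms in~\cite{BV,BGGLT}. Dinur and Steurer~\cite{DS} analyze parallel repetition through a multiplicative relaxation of the value. The empty monomial plays a role similar to that of the dummy questions of Feige and Kilian~\cite{FK} and the anchors of Bavarian, Vidick, and Yuen~\cite{BVY}. To move from fourth to second moments we use the usual truncation from interpolation theory. What is new, to our knowledge, is the reduction of Section~\ref{sec:general} and its analysis through Proposition~\ref{prop:fourth}.

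\paragraph{Open questions.}
Our proof does not narrow the factor $\sqrt2$, pointed out in~\cite{BRS}, between the algorithms of~\cite{NRV} and the hardness for the real and Hermitian NCG. We also do not know whether Theorem~\ref{thm:big} has a short proof that avoids the PCP theorem.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} turns any dictatorship test into a hardness result. Sections~\ref{sec:comm} and~\ref{sec:nc} supply the tests for Theorems~\ref{thm:comm} and~\ref{thm:little}, and Section~\ref{sec:big} deduces Theorem~\ref{thm:big}. Section~\ref{sec:comm} is not needed for the non-commutative results.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and normed spaces.}
Throughout, $\K$ is $\R$ or $\C$. Vectors $a\in\K^n$ carry the norms $\norm a_{\ell_p}$ of the counting measure, and $e_1,\dots,e_n$ is the standard basis. We often use the inequality $\norm a_{\ell_4}^2\le\norm a_{\ell_\infty}\norm a_{\ell_2}$. The notation $L_p$ always refers to a probability measure on a finite set, which is uniform unless specified, and the same goes for expectations. For a normed space $X$, the space $L_1(X)$ consists of $X$-valued functions $g$ on such a set, with norm $\Exp_u\norm{g(u)}_X$.

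We write $\tr$ for the trace normalized by $\tr I=1$, so that
\[
\norm M_{S_1}=\tr\sqrt{M^*M}=\tr\sqrt{MM^*}=\max_{U\text{ unitary}}|\tr(M^*U)|\,.
\]
The $S_1$ norm of a block-diagonal matrix with blocks of equal size is the average of the $S_1$ norms of the blocks.

\paragraph{Gap 3SAT.}
A \emph{formula} is a list of clauses, each a disjunction of three literals on distinct variables. Variables take values in $\{-1,1\}$.

\begin{theorem}[PCP theorem~\cite{AS,ALMSS}]\label{thm:pcp}
There is a constant $\delta\in(0,1)$ for which it is \NP-hard to tell the following two kinds of formulas apart.
\begin{itemize}
\item (YES) Some assignment satisfies every clause.
\item (NO) Every assignment violates at least a $\delta$-fraction of the clauses.
\end{itemize}
\end{theorem}

\section{Hardness for operators into a general normed space}\label{sec:general}

The following is our version of~\cite[Theorem~3.1]{BRS}.

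\begin{theorem}\label{thm:general}
Let $0<\tau<1$ and $K>0$. Suppose that for every $n$ there are a finite-dimensional normed space $X_n$ over $\K$ and a linear map $f:\K^n\to X_n$ such that
\begin{itemize}
\item $\norm{f(e_j)}_{X_n}\ge1$ for every $j$;
\item $\norm{f(a)}_{X_n}\le\tau\norm a_{\ell_2}+K\norm a_{\ell_\infty}$ for every $a\in\K^n$.
\end{itemize}
Then for every $\eps\in(0,1-\tau)$ there is an $n$ such that, given a linear operator $\cF:L_2\to L_1(X_n)$, it is \NP-hard to distinguish $\norm\cF\ge1$ from $\norm\cF\le\tau+\eps$.
\end{theorem}

\subsection{The reduction}\label{sec:reduction}

Let $\cC$ be a formula with $m$ clauses. For a clause $c$, let $V_c$ be its set of three variables, and let $Y_c\subseteq\{-1,1\}^{V_c}$ be its set of seven satisfying assignments. We abbreviate $A\subseteq V_c$ to $A\subseteq c$ and put $\chi_A(y)=\prod_{v\in A}y(v)$. Choose a uniform clause $c$ and then a uniform subset $A\subseteq c$. Let $\mu$ be the distribution of $A$ and let $\cA$ be its support. Note that $\mu(\emptyset)=1/8$.

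Fix a positive integer $r$. Bold letters denote $r$-tuples. For $\bc\in\cC^r$, we write $\bA\subseteq\bc$ if $A_j\subseteq c_j$ for all $j$, and set
\[
Y_\bc=Y_{c_1}\times\dots\times Y_{c_r}\,,\qquad
\chi_\bA(\by)=\chi_{A_1}(y_1)\cdots\chi_{A_r}(y_r)\,.
\]
The components of $\by\in Y_\bc$ need not agree on shared variables. Thus $Y_\bc$ has exactly $n=7^r$ elements, and we identify $\K^{Y_\bc}$ with $\K^n$ by listing them in any order.

For a function $\phi:\cA^r\to\K$ and a tuple $\bc\in\cC^r$, define the vector $H_\bc\phi\in\K^n$ by
\begin{equation}\label{eq:H}
(H_\bc\phi)(\by)=\Exp_{\bA\subseteq\bc}\big[\phi(\bA)\chi_\bA(\by)\big]\,,\qquad \by\in Y_\bc\,.
\end{equation}
The reduction outputs the operator
\[
\cF:L_2(\cA^r,\mu^r)\to L_1(X_n)\,,\qquad(\cF\phi)(\bc)=f(H_\bc\phi)\quad\text{for }\bc\in\cC^r.
\]

For $\by,\by'\in Y_\bc$ we have the orthogonality relation
\begin{equation}\label{eq:orth}
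\Exp_{\bA\subseteq\bc}\big[\chi_\bA(\by)\chi_\bA(\by')\big]
=\prod_{j=1}^r\prod_{v\in V_{c_j}}\frac{1+y_j(v)y'_j(v)}2
=\begin{cases}1&\text{if }\by=\by',\\0&\text{otherwise.}\end{cases}
\end{equation}
Bessel's inequality and the triangle inequality therefore give
\begin{equation}\label{eq:easy}
\norm{H_\bc\phi}_{\ell_2}^2\le\Exp_{\bA\subseteq\bc}|\phi(\bA)|^2
\qquad\text{and}\qquad
\norm{H_\bc\phi}_{\ell_\infty}\le\Exp_{\bA\subseteq\bc}|\phi(\bA)|\,.
\end{equation}
Averaged over $\bc$, the right-hand sides become $\norm\phi_{L_2}^2$ and $\norm\phi_{L_1}$. The theorem rests on two lemmas, proved in the next two subsections.

\begin{lemma}[Completeness]\label{lem:complete}
In the YES case there is a $\phi$ with $\norm\phi_{L_2}=1$ such that every $H_\bc\phi$ is a standard basis vector.
\end{lemma}

\begin{lemma}[Soundness]\label{lem:sound}
In the NO case every $\phi$ with $\norm\phi_{L_2}\le1$ satisfies
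\[
\Exp_\bc\norm{H_\bc\phi}_{\ell_\infty}\le2\,(1-\delta/64)^{r/8}\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the YES case, Lemma~\ref{lem:complete} gives $\norm\cF\ge1$. In the NO case, \eqref{eq:easy} and Lemma~\ref{lem:sound} show that whenever $\norm\phi_{L_2}\le1$,
\[
\norm{\cF\phi}_{L_1(X_n)}\le\tau\,\Exp_\bc\norm{H_\bc\phi}_{\ell_2}+K\,\Exp_\bc\norm{H_\bc\phi}_{\ell_\infty}
\le\tau+2K(1-\delta/64)^{r/8}\,.
\]
This is at most $\tau+\eps$ for a large enough constant $r$. The map $f$ is then a fixed finite object, and $\cF$ can be written down in time $m^{O(r)}$.\footnote{To present the domain as a standard Euclidean space without introducing irrational numbers, take $r$ even and let $\Omega$ be the set of the $(8m)^r$ pairs $(\bc,\bA)$ with $\bA\subseteq\bc$. Send $u\in\K^\Omega$ to the function $\phi(\bA)=(8m)^{r/2}\,\Exp_{\bc\supseteq\bA}[u(\bc,\bA)]$. This map has rational coefficients and takes the unit ball of $\ell_2(\Omega)$ onto that of $L_2(\cA^r,\mu^r)$, so composing $\cF$ with it preserves the operator norm.}
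\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $x$ be a satisfying assignment and put $\phi(\bA)=\chi_{A_1}(x)\cdots\chi_{A_r}(x)$. This function takes values $\pm1$, so it has norm one. Given $\bc$, the restrictions of $x$ to $c_1,\dots,c_r$ form a tuple $\by\in Y_\bc$, and $\phi(\bA)=\chi_\bA(\by)$ for all $\bA\subseteq\bc$. By~\eqref{eq:orth}, $H_\bc\phi=e_\by$.
\end{proof}

\subsection{Soundness}

Let $\nu$ be obtained from $\mu$ by lowering the weight of the empty set from $1/8$ to $1/8-\delta/64$. It is a positive measure on $\cA$ of total mass $1-\delta/64$.

\begin{proposition}\label{prop:fourth}
In the NO case, for every $r\ge1$ and every $\phi:\cA^r\to\K$,
\[
\Exp_\bc\norm{H_\bc\phi}_{\ell_4}^4\le\sum_{\bA\in\cA^r}\nu(A_1)\cdots\nu(A_r)\,|\phi(\bA)|^4\,.
\]
\end{proposition}

\begin{proof}
First let $r=1$. For a clause $c$ put $\sigma_c=\Exp_{A\subseteq c}|\phi(A)|^2$. By~\eqref{eq:easy} and Cauchy--Schwarz,
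\begin{equation}\label{eq:any}
\norm{H_c\phi}_{\ell_4}^4\le\sigma_c^2\le\Exp_{A\subseteq c}|\phi(A)|^4\,.
\end{equation}
Define an assignment $x$ by choosing each sign $x(v)$ so that $x(v)\,\Re\big(\phi(\{v\})\overline{\phi(\emptyset)}\big)\ge0$. We improve~\eqref{eq:any} for the clauses that $x$ violates.

Let $c$ be such a clause and let $y\in Y_c$. Then $y(v)=-x(v)$ for some $v\in V_c$. Among the eight terms of $\sum_{A\subseteq c}\phi(A)\chi_A(y)$ are $u=\phi(\emptyset)$ and $w=\phi(\{v\})y(v)$. They satisfy $\Re(w\overline u)\le0$, and so $|u+w|^2\le|u|^2+|w|^2$. Counting $u+w$ as a single term and applying Cauchy--Schwarz to the resulting seven terms, we get
\[
|(H_c\phi)(y)|^2\le\frac7{64}\sum_{A\subseteq c}|\phi(A)|^2=\frac78\,\sigma_c\,.
\]
Since this holds for all $y\in Y_c$,
\begin{equation}\label{eq:violated}
\norm{H_c\phi}_{\ell_4}^4\le\frac78\,\sigma_c^2\le\frac78\,\Exp_{A\subseteq c}|\phi(A)|^4
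\le\Exp_{A\subseteq c}|\phi(A)|^4-\frac{|\phi(\emptyset)|^4}{64}\,.
\end{equation}
At least a $\delta$-fraction of the clauses are violated. Using~\eqref{eq:violated} for these and~\eqref{eq:any} for the others gives
\[
\Exp_c\norm{H_c\phi}_{\ell_4}^4\le\sum_{A\in\cA}\mu(A)|\phi(A)|^4-\frac\delta{64}|\phi(\emptyset)|^4=\sum_{A\in\cA}\nu(A)|\phi(A)|^4\,.
\]

Now let $r>1$. Write $\bc=(\bc',c)$ and $\by=(\by',y)$, and let $\phi_A=\phi(\cdot,A)$, a function on $\cA^{r-1}$. By~\eqref{eq:H},
\[
(H_\bc\phi)(\by)=\Exp_{A\subseteq c}\big[(H_{\bc'}\phi_A)(\by')\,\chi_A(y)\big]\,.
\]
For fixed $\bc'$ and $\by'$, apply the case $r=1$ to the function $A\mapsto(H_{\bc'}\phi_A)(\by')$. Summing over $\by'$ and averaging over $\bc'$ yields
\[
\Exp_\bc\norm{H_\bc\phi}_{\ell_4}^4\le\sum_{A\in\cA}\nu(A)\,\Exp_{\bc'}\norm{H_{\bc'}\phi_A}_{\ell_4}^4\,,
\]
and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
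Put $\theta=(1-\delta/64)^{r/8}$, so that the weights in Proposition~\ref{prop:fourth} sum to $\theta^8$. Write $\phi=g+h$, where $g$ equals $\phi$ wherever $|\phi|\le1/\theta$ and vanishes elsewhere. Then $|g|\le1/\theta$ and $|h|\le\theta|\phi|^2$ pointwise. By the proposition,
\[
\Exp_\bc\norm{H_\bc g}_{\ell_\infty}\le\big(\Exp_\bc\norm{H_\bc g}_{\ell_4}^4\big)^{1/4}\le(\theta^8\theta^{-4})^{1/4}=\theta\,.
\]
By~\eqref{eq:easy}, $\Exp_\bc\norm{H_\bc h}_{\ell_\infty}\le\norm h_{L_1}\le\theta\norm\phi_{L_2}^2\le\theta$. Adding the two bounds proves the lemma.
\end{proof}

\section{The commutative case}\label{sec:comm}

We use the test of~\cite{BRS} and treat both fields together. Let $Z_1,Z_2,\dots$ be independent and uniform on $\{\pm1\}$ if $\K=\R$, and on $\{\pm1,\pm i\}$ if $\K=\C$. Define $f:\K^n\to L_1$ by $f(a)=\sum_ja_jZ_j$. Let $G$ be a standard Gaussian in $\K$, with $\Exp|G|^2=1$. Then $\gamma=\Exp|G|$ equals $\sqrt{2/\pi}$ over $\R$ and $\sqrt{\pi/4}$ over $\C$.

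\begin{lemma}\label{lem:comm}
For every $\eps>0$ there is a $K$, independent of $n$, such that $\norm{f(a)}_{L_1}\le(\gamma+\eps)\norm a_{\ell_2}+K\norm a_{\ell_\infty}$ for all $a\in\K^n$.
\end{lemma}

\begin{proof}
Otherwise, for every positive integer $K$ some unit vector $a^{(K)}$, of some dimension, violates the inequality. Since $\norm{f(a^{(K)})}_{L_1}\le\norm{f(a^{(K)})}_{L_2}=1$, we have $\norm{a^{(K)}}_{\ell_\infty}\le1/K$. Thus $f(a^{(K)})$ is a sum of independent centered terms of modulus at most $1/K$, and as a random vector in $\R$ or $\R^2$ it has the same covariance as $G$. By Lindeberg's central limit theorem, such sums converge in distribution to $G$. Their second moments are bounded, so $\norm{f(a^{(K)})}_{L_1}\to\gamma$. This contradicts $\norm{f(a^{(K)})}_{L_1}>\gamma+\eps$.
\end{proof}

We also have $\norm{f(e_j)}_{L_1}=1$, so Theorem~\ref{thm:general} applies with $\tau=\gamma+\eps$ for all small $\eps$. As $L_1(L_1)$ is a rescaled $\ell_1^d$, Theorem~\ref{thm:comm} follows.

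\section{The non-commutative case}\label{sec:nc}

The test below is that of~\cite[Lemma~5.1]{BRS}, up to minor changes in the matrices and phases.

\begin{lemma}\label{lem:test}
For every $n$ there is a linear map $f:\C^n\to S_1^{4^n}$, with coefficients in $\{0,\pm1,\pm i\}$, such that $\norm{f(e_j)}_{S_1}=1$ for all $j$ and
\[
\norm{f(a)}_{S_1}\le\frac{\norm a_{\ell_2}+\norm a_{\ell_\infty}}{\sqrt2}\qquad\text{for all }a\in\C^n.
\]
\end{lemma}

Theorem~\ref{thm:little} follows from this lemma and Theorem~\ref{thm:general} with $\tau=K=1/\sqrt2$. Indeed, placing the matrices $(\cF\phi)(\bc)$ along a diagonal turns $\cF$ into an operator of the same norm with values in $S_1^d$, where $d=4^nm^r$ is polynomial in $m$.

To prove the lemma, consider the usual generators of the Clifford algebra,
\[
C_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(n-j)},\qquad j=1,\dots,n\,.
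\]
They are real and symmetric, they square to $I$, and any two of them anticommute. Hence $C(a)=\sum_ja_jC_j$ satisfies
\begin{equation}\label{eq:clifford}
C(a)^*=C(\overline a)\qquad\text{and}\qquad C(a)C(b)+C(b)C(a)=2\Big(\sum_ja_jb_j\Big)I\,.
\end{equation}
The next identity is an equivalent form of~\cite[Lemma~5.2]{BRS}. Written this way it can be read off from~\eqref{eq:clifford}, and it is easy to average over phases.

\begin{lemma}\label{lem:clifford}
For every $a\in\C^n$ we have $\norm{C(a)}_{S_1}^2=\frac12\big(\norm a_{\ell_2}^2+\big|\sum_ja_j^2\big|\big)$.
\end{lemma}

\begin{proof}
Put $M=C(a)$, $q=\sum_ja_j^2$, $P=\sqrt{M^*M}$, and $Q=\sqrt{MM^*}$. By~\eqref{eq:clifford}, $M^2=qI$ and $P^2+Q^2=2\norm a_{\ell_2}^2I$. The second relation shows that the positive semidefinite matrices $P$ and $Q$ commute. The first gives $P^2Q^2=M^*M^2M^*=|q|^2I$, and so $PQ=|q|I$. Therefore $(P+Q)^2=2(\norm a_{\ell_2}^2+|q|)I$. Take square roots and use $\tr P=\tr Q=\norm M_{S_1}$.
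\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let
\[
f(a)=\bigoplus_{\omega\in\{1,i\}^n}C(\omega_1a_1,\dots,\omega_na_n)\,.
\]
Each $f(e_j)$ is unitary and so has norm one. For uniform $\omega$ the squares $\omega_j^2$ are independent uniform signs, whence $\Exp_\omega|\sum_j\omega_j^2a_j^2|^2=\norm a_{\ell_4}^4$. By Lemma~\ref{lem:clifford} and two applications of Cauchy--Schwarz,
\[
2\norm{f(a)}_{S_1}^2\le\norm a_{\ell_2}^2+\Exp_\omega\Big|\sum_j\omega_j^2a_j^2\Big|
\le\norm a_{\ell_2}^2+\norm a_{\ell_4}^2\le\big(\norm a_{\ell_2}+\norm a_{\ell_\infty}\big)^2.\qedhere
\]
\end{proof}

\subsection{Real and Hermitian matrices}

In the real and Hermitian variants of the Little NCG, the operator is defined on a real Euclidean space and its values are real or Hermitian matrices, respectively. As in~\cite{BRS}, both are handled by making the test real and symmetric. Consider the $\R$-linear maps
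\[
M\longmapsto R=\begin{pmatrix}\Re M&-\Im M\\\Im M&\Re M\end{pmatrix}\longmapsto\begin{pmatrix}0&R\\R^{\mathsf T}&0\end{pmatrix}.
\]
Each doubles the multiplicity of every singular value (for the first, note that $R$ is unitarily equivalent to $M\oplus\overline M$), so each preserves the $S_1$ norm. Compose them with the restriction of $f$ to $\R^n$ and apply Theorem~\ref{thm:general} over $\R$. This gives hardness within $1/\sqrt2+\eps$ for both variants.

\section{From the little problem to the big one}\label{sec:big}

It remains to carry out a standard duality argument (see~\cite[Section~6]{BRS}). Let $\cF:\C^N\to S_1^d$ be linear, put $F_s=\cF(e_s)$, and define
\[
T_{ijkl}=\frac1{d^2}\sum_{s=1}^N\overline{(F_s)_{ij}}\,(F_s)_{kl}\,,
\qquad\text{so that}\qquad
\sum_{i,j,k,l}T_{ijkl}\,U_{ij}\overline{W_{kl}}=\sum_{s=1}^N\tr(F_s^*U)\,\overline{\tr(F_s^*W)}\,.
\]
By Cauchy--Schwarz, the largest modulus of this sum over unitary $U$ and $W$ is attained with $U=W$. Hence
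\[
\opt(T)=\max_U\sum_{s=1}^N|\tr(F_s^*U)|^2=\max_U\max_{\norm a_{\ell_2}\le1}\big|\tr\big(\cF(a)^*U\big)\big|^2=\norm\cF^2\,.
\]
The array $T$ is computable from $\cF$ in polynomial time. Applied to the operators of Section~\ref{sec:nc}, this shows that for every small $\eps>0$ it is \NP-hard to distinguish $\opt(T)\ge1$ from $\opt(T)\le(1/\sqrt2+\eps)^2$. This proves Theorem~\ref{thm:big}.

\end{document}
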